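\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}[1]{\langle #1\rangle}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\kp}{\mathfrak{p}}
\DeclareMathOperator{\dist}{dist}

\title[Berry-Esseen for walks in cones]{Berry-Esseen inequality for random walks conditioned to stay in a cone}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Random walk, cone, exit time, harmonic function, Berry-Esseen inequality}
\subjclass{Primary 60G50; Secondary 60G40, 60F05}

\begin{document}

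\begin{abstract}
We study a centred random walk in $\R^d$ conditioned to stay in a cone up to time $n$. For every convex cone without lines we show that the conditional distribution and the normalised tail of the exit time converge at the optimal rate $n^{-1/2}$, under a moment condition of optimal order. In an arbitrary starlike cone, with no smoothness assumption, the same accuracy is reached after adding finitely many terms. The only loss is a logarithm in a resonant case, and this logarithm cannot be removed in general.
\end{abstract}

\maketitle

\section{Introduction}
Let $X,X_1,X_2,\ldots$ be independent identically distributed random vectors in $\R^d$ with zero mean and identity covariance matrix. Put $S_0=0$ and $S_n=X_1+\ldots+X_n$. The multidimensional Berry-Esseen inequality, in the form given in \cite{Bentkus}, reads
\[
\sup_A\left|\pr\left(\frac{S_n}{\sqrt n}\in A\right)-\pr(Z\in A)\right|\le Cd^{1/4}\frac{\E|X|^3}{\sqrt n},
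\]
where $Z$ is standard normal. Here and below the supremum is taken over all convex Borel sets. Our aim is to prove such an inequality for a walk which is conditioned to stay in a cone.

Let $K\ne\R^d$ be a non-empty open cone with vertex at the origin and set
\[
\tau_x:=\inf\{n\ge1:x+S_n\notin K\},\quad x\in\overline K.
\]
We always assume that $K$ is \emph{starlike}: there are a unit vector $e$ and $c_0\in(0,1)$ such that $K+\Gamma\subset K$, where $\Gamma$ is the closed convex cone generated by the ball $\{|z-e|\le c_0\}$. Equivalently, $K$ is the region above the graph of a homogeneous Lipschitz function. Every convex cone is starlike.

Let $u_1,u_2,\ldots$ be harmonic functions on $K$, homogeneous of degrees $0<p_1<p_2\le\ldots$, whose restrictions to $K\cap\mathbb S^{d-1}$ form an orthonormal basis of Dirichlet eigenfunctions. We extend them by zero outside $K$ and write $u:=u_1>0$, $p:=p_1$. (For a half-line there is only $u(y)=|y|$.) Define
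\[
Z_j:=\int u_j^2(y)e^{-|y|^2/2}dy,\qquad
\mu_j(A):=\frac1{Z_j}\int_Au_j(y)e^{-|y|^2/2}dy,
\]
and put $\varkappa:=\mu_1(K)$, $\mu:=\mu_1/\varkappa$. Finally, let
\[
V_{j,n}(x):=\E[u_j(x+S_n);\tau_x>n],\qquad V_j(x):=\lim_{n\to\infty}V_{j,n}(x),\qquad V:=V_1,
\]
whenever the limit exists.

Denisov and Wachtel \cite{DW15,DW19,DW24} proved that $V$ exists, that $\pr(\tau_x>n)\sim\varkappa V(x)n^{-p/2}$, and that the law of $(x+S_n)/\sqrt n$ given $\tau_x>n$ converges to $\mu$. They assume that $K$ is convex or sufficiently smooth, and that $X$ has essentially $\max(2,p)$ moments. Local versions can be found in \cite{DW15,PPD}. These theorems come without a rate of convergence.

On the half-line a polynomial rate was obtained by Grama and Xiao \cite{GX}. The optimal rate $n^{-1/2}$ is due to Denisov, Tarasov and Wachtel, see \cite{DTW24} for $x=0$ and \cite{DTW26} for arbitrary $x$. Their proof is built on a generalised reflection principle, which has no counterpart in a general cone. Asymptotic expansions are known for the half-line \cite{Tarasov} and for exactly solvable walks in the quadrant \cite{Nessmann}. In Lipschitz domains Varopoulos \cite{Var01,Var03} proved two-sided estimates and a quantitative central limit theorem under strong moment assumptions. He compares the walk with a Brownian motion started at the same point. The relative error of such a comparison is small far from the boundary, but for fixed $x$ it does not vanish as $n\to\infty$.

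In our results the role of the Lyapunov ratio is played by
\[
\beta:=\begin{cases}
\E|X|^3,&p<2,\\
\E\big[|X|^3\log(3+|X|)\big],&p=2,\\
\big(\E|X|^{p+1}\big)^{1/(p-1)},&p>2.
\end{cases}
\]

\begin{theorem}\label{thm:BE}
Let $K$ be a convex cone which contains no line, and let $\beta<\infty$. There is a constant $C$, depending on $K$ only, such that for all $n\ge1$ and all $x\in K$ with $\dist(x,\partial K)\ge C\beta$ one has $V(x)>0$,
\begin{equation}\label{eq:BE1}
\sup_A\left|\pr\left(\frac{x+S_n}{\sqrt n}\in A\,\Big|\,\tau_x>n\right)-\mu(A)\right|\le C\frac{|x|+\beta}{\sqrt n}
\end{equation}
and
\begin{equation}\label{eq:BE2}
\left|\frac{\pr(\tau_x>n)}{\varkappa V(x)n^{-p/2}}-1\right|\le C\frac{|x|+\beta}{\sqrt n}.
\end{equation}
For any other $x\in\overline K$ with $V(x)>0$ both bounds hold with the additional factor $u(x+\beta e)/V(x)$ on the right. Inequality \eqref{eq:BE2} is also valid for convex cones which contain lines.
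\end{theorem}

The theorem covers orthants for walks with correlated coordinates, after a linear change of variables. It also covers the gaps between ordered random walks. No assumption is made on the structure of the distribution of $X$.

Theorem~\ref{thm:BE} follows from a result for all starlike cones. Put
\[
H_x(r):=\begin{cases}u(x+re),&K\text{ convex},\\ (|x|+r)^p,&\text{otherwise},\end{cases}
\qquad
L_n:=\begin{cases}1+\log n,&p+1\in\{p_2,p_3,\ldots\},\\ 1,&\text{otherwise}.\end{cases}
\]

\begin{theorem}\label{thm:main}
Let $K$ be starlike and let $\beta<\infty$. Then $V_j$ exists for every $j$ with $p_j<p+1$, and $t^{-p_j}V_j(ty)\to u_j(y)$ as $t\to\infty$ for $y\in K$. There is a constant $C$, depending on $K$ only, such that for all $x\in\overline K$ and $n\ge1$
\begin{equation}\label{eq:main}
\sup_A\Bigg|\pr\left(\frac{x+S_n}{\sqrt n}\in A,\tau_x>n\right)-\sum_{j:\,p_j<p+1}\frac{V_j(x)\mu_j(A)}{n^{p_j/2}}\Bigg|
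\le C\frac{H_x(\beta)}{n^{p/2}}\,\frac{|x|+\beta L_n}{\sqrt n}.
\end{equation}
\end{theorem}

For general starlike cones even the leading term in \eqref{eq:main} is not covered by \cite{DW15,DW19,DW24}. In Subsection~\ref{sec:sharp} we show that the theorem is sharp in four respects. The rate $n^{-1/2}$ cannot be improved. The moment exponent $\max(3,p+1)$ cannot be lowered in any cone. The terms with $j\ge2$ are needed in every non-convex wedge. The logarithm is needed for a walk with four possible steps in $\R\times(0,\infty)^2$.

We also obtain an error term in the local theorem of \cite{DW15}, which is used in the enumeration of lattice paths. Let $V^*$ be the function $V$ for the walk $-S_n$.

\begin{corollary}\label{cor:lattice}
Let $K$ be a convex cone which contains no line, and let $\beta<\infty$. Assume that $X$ takes values in $z_0+\mathbb L$, where $\mathbb L$ is a lattice generated by the differences of the atoms of $X$. Then, for fixed $x,y\in K$ and for $n$ such that $y-x\in nz_0+\mathbb L$,
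\[
\pr(x+S_n=y,\tau_x>n)=\frac{\det\mathbb L}{Z_1}\,\frac{V(x)V^*(y)}{n^{p+d/2}}+O\left(\frac1{n^{p+(d+1)/2}}\right).
\]
\end{corollary}

We now describe the approach. The main step is to show that replacing the walk by a Brownian motion between the times $k$ and $2k$ causes a relative error of order $\beta/\sqrt k$. These errors are then summed over dyadic $k$. Their components along $u_j$ with $p_j<p+1$ build up $V_j$, and the other components are damped by the Brownian motion.

The difficulty in the main step is the rough boundary. In a Taylor expansion, each dyadic layer along $\partial K$ can only be bounded by $\beta/\sqrt k$, so taking absolute values loses a logarithm. A similar loss appears in homogenisation in Lipschitz domains \cite{KLS}. To avoid it we use the reversed walk, as in the Aubin-Nitsche duality argument. This reduces the problem to integrals $\int v\,\partial^3w$, where $v$ and $w$ solve the heat equation and vanish on $\partial K$. The symmetric part of $v\,\partial^3w$ is a derivative, and the antisymmetric part is small by the boundary Harnack principle. This cancellation is in the spirit of Dahlberg's bilinear estimate \cite{Dahlberg}. From \cite{DTW24} we borrow the decomposition of the free walk at the exit time, and the smoothing by a variable whose characteristic function has compact support.

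\section{Proof of the main results}
We write $f\lesssim g$ if $f\le Cg$, where $C$ depends only on $K$ (together with $e$ and $c_0$) and on the exponents $j,m,M$ appearing in the statement. Put $\delta(y):=\dist(y,\R^d\setminus K)$. The inclusion $K+\Gamma\subset K$ shows that $\delta$ does not decrease along $\Gamma$ and that
\begin{equation}\label{eq:out}
y-z\notin K\quad\text{if }\delta(y)\le r\text{ and }z\in re/c_0+\Gamma.
\end{equation}
Fix $o\in\R^d$; no constant will depend on this point. For $m\in\R$ set
\[
\wt y:=1+|y-o|,\qquad \|g\|_m:=\|\wt\cdot^{-m-d}g\|_{L^2(\R^d)},\qquad m^*:=-m-2d.
\]
Then $(f,g):=\int fg$ satisfies $|(f,g)|\le\|f\|_{m^*}\|g\|_m$. If $|g|\le\wt\cdot^m$ then $\|g\|_m\lesssim1$ and, since $\partial K$ is a Lipschitz graph,
\begin{equation}\label{eq:vol}
\|g\ind\{\dist(\cdot,\partial K)\le r\}\|_m\lesssim\sqrt r.
\end{equation}

\subsection{Estimates for the Brownian motion.}
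Let $G_t$ be the semigroup of the standard Brownian motion. Let $T_t$ be the semigroup of the Brownian motion killed at leaving $K$, and $\kp_t(y,z)$ its kernel. The functions $T_tF$ are zero outside $K$. By optional stopping, $T_tu_j=u_j$. We use two known results about $\kp_t$.

The first is the expansion, see \cite{BS},
\[
\kp_t(y,z)=\frac{e^{-(|y|^2+|z|^2)/2t}}{t(|y||z|)^{d/2-1}}\sum_jI_{p_j+d/2-1}\Big(\frac{|y||z|}t\Big)u_j\Big(\frac y{|y|}\Big)u_j\Big(\frac z{|z|}\Big).
\]
Both $j$ and $\sup_{|y|=1}|u_j(y)|$ are bounded by a polynomial in $p_j$, and the Bessel function satisfies $1\le\nu!(2/s)^\nu I_\nu(s)\le1+s^2e^s$. Fix $\gamma\in(1,2]$ such that no $p_j$ lies in $(p+1,p+\gamma)$. Integrating term by term, we get for all Borel sets $A$, $|y|\le1$ and $t\in[1/2,1]$
\begin{equation}\label{eq:BM}
\Big|T_t\ind_A(y)-\sum_{p_j\le p+1}\mu_j(A)u_j(y)\Big|\lesssim|y|^{p+\gamma}+(1-t)|y|^p.
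\end{equation}
In particular, by scaling,
\begin{equation}\label{eq:ulim}
\varkappa u(y)=\lim_{t\to\infty}t^{p/2}T_t1(y).
\end{equation}
Hence $u(y+z)\ge u(y)$ whenever $K+z\subset K$.

The second result is due to Gyrya and Saloff-Coste \cite[Chapter 5]{GSC}. In an unbounded inner uniform domain, and so in $K$, the $u$-transform of the killed Brownian motion satisfies the parabolic Harnack inequality up to the boundary. The resulting Harnack, Gaussian and H\"older estimates are $\kp_t\lesssim\kp_{2t}$,
\begin{equation}\label{eq:K1}
\kp_t(y,z)+t|\partial_t\kp_t(y,z)|\lesssim\frac{u(y)}{u(y+\sqrt te)}\,t^{-d/2}\exp\{-c|y-z|^2/t\}
\end{equation}
and, for some $\alpha>0$, all $y,y'\in K$ with $|y-y'|\le\sqrt t$ and all $t'\in[t/2,t]$,
\begin{equation}\label{eq:K2}
\left|\frac{\kp_{t'}(y',z)}{u(y')}-\frac{\kp_t(y,z)}{u(y)}\right|\lesssim\left(\frac{|y-y'|+\sqrt{t-t'}}{\sqrt t}\right)^\alpha\frac{\kp_{2t}(y,z)}{u(y)}.
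\end{equation}

\begin{lemma}\label{lem:BM}
Let $|F|\le\wt\cdot^m$, $0<s\le2$ and $w=T_sF$. Then $|w|\lesssim\wt\cdot^m$ and, for $r>0$,
\begin{equation}\label{eq:layerBM}
\|\nabla w\|_m\lesssim s^{-1/2},\qquad\|w\ind\{\delta\le r\}\|_m\lesssim\frac{r^{3/2}}{r\vee\sqrt s}.
\end{equation}
On the set $\{0<\delta\le\sqrt s\}$, every spatial derivative $\partial^j$ of order $0\le j\le4$ satisfies
\begin{equation}\label{eq:BHP}
|\partial^jw|\lesssim\delta^{-j}T_{2s}|F|,\qquad
\Big|\partial^jw-w\frac{\partial^ju}u\Big|\lesssim\delta^{-j}\Big(\frac\delta{\sqrt s}\Big)^\alpha T_{2s}|F|.
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{eq:K1}, $|w|+s|\Delta w|\lesssim\wt\cdot^m$ in $K$. Cover $\R^d$, with bounded overlap, by balls of radius $\sqrt s$. For the ball with centre $z$, multiply $w$ by a standard cut-off function which equals one on this ball and vanishes outside its double. The product $g$ lies in $H^1_0(K)$, and the Caccioppoli inequality gives
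\[
\|\nabla g\|_{L^2}\lesssim\wt z^ms^{d/4-1/2},\qquad\|\Delta g\|_{L^2(K)}\lesssim\wt z^ms^{d/4-1}.
\]
Summation over the balls yields the bound for $\nabla w$.

For $r\ge\sqrt s$ the second bound in \eqref{eq:layerBM} is \eqref{eq:vol}. For $r<\sqrt s$ we use the translation argument of Savar\'e \cite{Savare}. The function $\tilde g=g(\cdot-re/c_0)$ lies in $H^1_0(K)$ and has the same energy as $g$. Thus
\[
\|\nabla(g-\tilde g)\|_{L^2}^2=2\int\nabla g\cdot\nabla(g-\tilde g)=-2\int_K(g-\tilde g)\Delta g\lesssim r\|\nabla g\|_{L^2}\|\Delta g\|_{L^2(K)}.
\]
By \eqref{eq:out}, $\tilde g=0$ on $\{\delta\le r\}$. The Poincar\'e inequality in the direction $e$ now gives
\[
\int_{\delta\le r}g^2\lesssim r^2\int_{\delta\le r}|\nabla g|^2\lesssim r^3\wt z^{2m}s^{(d-3)/2}.
\]
The sum of $\wt z^{-2d}$ over the balls which meet $\{0<\delta\le\sqrt s\}$ is $O(s^{-(d-1)/2})$. This proves \eqref{eq:layerBM}.

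Fix $y$ with $0<\delta=\delta(y)\le\sqrt s$. The function $T_{s'}F(y')-w(y)u(y')/u(y)$ solves the heat equation for $s-\delta^2/4\le s'\le s$, $|y'-y|\le\delta/2$. By \eqref{eq:K2} and the Harnack inequality for $u$, it is $O((\delta/\sqrt s)^\alpha T_{2s}|F|(y))$ there. Interior estimates give the second bound in \eqref{eq:BHP}. The first bound follows, since $|\partial^ju|\lesssim\delta^{-j}u$ and $|w|\lesssim T_{2s}|F|$.
\end{proof}

\subsection{Estimates for walks with small steps.}
In this subsection and the next one, $S_k$ denotes a rescaled walk. Its i.i.d.\ steps $\xi$ satisfy
\begin{equation}\label{eq:steps}
|\xi|\le1,\quad|\E\xi|\le\eps h,\quad\|\E\xi\xi^T-hI\|\le\eps h,\quad\E|\xi|^3\le\eps h,\quad0<h\le\eps^2.
\end{equation}
Here $h$ is the duration of one step, and $\eps\le\eps_0$ is a power of $2$, where $\eps_0=\eps_0(K)\le1/8$ is sufficiently small. Put
\[
\sigma(s):=\eps\vee\sqrt s,\qquad\sigma_k:=\sigma(kh),\qquad\delta_\eps:=(\delta\vee\eps)\wedge1.
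\]
Let $Pg(y):=\E g(y+\xi)$, $P_Kg:=\ind_KP(\ind_Kg)$ and $P_K^0g:=\ind_Kg$. Thus $P_K^kg(y)=\E[g(y+S_k);\tau_y>k]$ for $y\in K$. The adjoint $P_K^*$ corresponds to the step $-\xi$, which also satisfies \eqref{eq:steps}.

By the Rosenthal and Doob inequalities, all moments of $\max_{k\le1/h}|S_k|$ are $O(1)$. By the Taylor formula,
\begin{equation}\label{eq:taylor}
|(P-G_h)g|\lesssim\eps h\wt\cdot^m\quad\text{if}\quad|\nabla g|+|\nabla^2g|+|\nabla^3g|\le\wt\cdot^m.
\end{equation}
Let $U$ be independent of the walk and have an even Schwartz density $\psi$ whose Fourier transform vanishes outside $\{|t|\le1/16\}$. Being analytic, $\psi$ is positive almost everywhere. Denote by $\psi_\eps$ the density of $\eps U$ and by $q_k$ that of $S_k+\eps U$.

\begin{lemma}\label{lem:smooth}
Let $kh\le1$. For all $j,M\ge0$,
\begin{equation}\label{eq:q}
\int(1+|y|)^M|\nabla^jq_k(y)|dy\lesssim\sigma_k^{-j}.
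\end{equation}
If $kh\ge1/8$ then $q_k(y)\lesssim(1+|y|)^{-M}$. If $F=F_0*\psi_\eps$ with $|F_0|\le\wt\cdot^m$ then
\begin{equation}\label{eq:free}
|P^kF-G_{kh}F|\lesssim\wt\cdot^m\eps/\sigma_k.
\end{equation}
\end{lemma}
\begin{proof}
Call a step small if $|\xi|\le8\eps$. By \eqref{eq:steps}, a step is small with probability at least $1-8^{-3}$, and the conditional covariance matrix of a small step is at least $hI/2$. Hence its characteristic function satisfies $|\varphi(t)|^2\le1-h|t|^2/4$ for $|t|\le1/(16\eps)$.

Let $q$ be the density of $(S'_l+\eps U)/\sigma_l$, where $S_l'$ is the centred sum of $l$ small steps. By Fourier inversion, each derivative of $q$ is $O(1)$. By the Rosenthal inequality, the integral of $q$ over the unit ball $B$ around $y$ is $O((1+|y|)^{-M})$ for every $M$. The interpolation inequality
\[
\|\nabla^jq\|_{L^\infty(B)}\lesssim\|q\|_{L^1(B)}^\lambda\|q\|_{C^{j+1}(B)}^{1-\lambda},\qquad\lambda=1/(j+d+1),
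\]
shows that $|\nabla^jq(y)|\lesssim(1+|y|)^{-M}$ for every $M$.

Now condition on the positions and values of those of the first $k$ steps which are not small. Let $l$ be the number of small steps and $Y$ the conditional mean of $S_k$. The integral in \eqref{eq:q} is then $O(\E[(1+|Y|)^M\sigma_l^{-j}])$. The moments of $Y$ are bounded by the Jensen inequality. Since $\pr(l<k/2)\le2^{-k}$ and $\sigma_k^2\le\eps^2(k\vee1)$, we have $\E\sigma_l^{-2j}\lesssim\sigma_k^{-2j}$. The Cauchy-Schwarz inequality gives \eqref{eq:q}. The pointwise bound follows from the Sobolev embedding.

Finally, $(P^k-G_{kh})F=\sum_{i<k}(P-G_h)P^iG_{(k-1-i)h}F$. We put the derivatives on $q_i$ if $i\ge k/2$, and on $G_{(k-1-i)h}\psi_\eps$ otherwise. By \eqref{eq:taylor}, each summand is $O(\wt\cdot^m\eps h\sigma_k^{-3})$. This proves \eqref{eq:free}.
\end{proof}

\begin{lemma}\label{lem:boundary}
There is $a\in(0,1)$ such that for $y\in K$, $r\ge\eps$ and $kh\le1$
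\begin{align}
\pr(\tau_y>k)&\lesssim(\delta_\eps(y)/\sigma_k)^a,\label{eq:holder}\\
\pr(\delta(y+S_k)\le r,\tau_y>k)&\lesssim r^2/\sigma_k^2,\label{eq:layer}\\
\E\big[\wt{y+S_{\tau_y}}^m/\sigma_{k-\tau_y};\tau_y\le k\big]&\lesssim\wt y^m/\sigma_k.\label{eq:late}
\end{align}
\end{lemma}
\begin{proof}
Let $g$ be a smooth bump function supported in $-e/c_0-\Gamma$. For $\eps\le r\le1$ and $j=\lceil r^2/h\rceil$, \eqref{eq:taylor} gives $\E g(S_j/r)=G_{jh/r^2}g(0)+O(\eps/r)$. In view of \eqref{eq:out}, there are $C_1\ge1$ and $c_1>0$ such that
\begin{equation}\label{eq:kill}
\pr(\tau_y\le\lceil r^2/h\rceil)\ge c_1\quad\text{if }\delta(y)\le r\text{ and }C_1\eps\le r\le1.
\end{equation}
We take $\eps_0\le1/C_1$. By the strong Markov property,
\begin{equation}\label{eq:occ}
\sum_{i\ge0}\pr(\delta(y+S_i)\le r,\tau_y>i)\lesssim r^2/h,\qquad y\in K,\ \eps\le r\le1.
\end{equation}

For \eqref{eq:holder} we may assume that $\delta(y)<1$. Put $r_i=C_1\Lambda^i\delta_\eps(y)$ and split time into blocks of lengths $\lceil r_i^2/h\rceil$, $i\ge1$. Let $Y_i$ be the value of $\delta/r_i$ at the end of block $i$. As long as $r_{i+1}\le1$, the conditional mean of $Y_{i+1}$ is at most $Y_i/\Lambda+C_2$. If $Y_i\le\Lambda$ then, by \eqref{eq:kill}, the walk is killed in the next block with probability at least $c_1$. Choose $C_3=2C_2/c_1$ and $\Lambda=4(1+C_2+C_3)$. Considering the cases $Y_i\le\Lambda$ and $Y_i>\Lambda$, we see that $\E[C_3+Y_i;\text{the walk survives $i$ blocks}]$ shrinks at least by the factor $1-c_1/2$ with every block. The first $k$ steps contain at least $\log_\Lambda(\sigma_k/\delta_\eps(y))-O(1)$ blocks, and \eqref{eq:holder} follows.

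For \eqref{eq:layer} we may assume that $r\le\sigma_k/2$, so that $\sigma_k^2=kh$. Put $\phi_i(z)=\ind_K(z)\pr(\delta(z+S_i)\le2r,\tau_z>i)$. The event $\{U\in\Gamma,|U|\le1\}$ has positive probability, and on this event a shift by $\eps U$ keeps a path inside $K$. Therefore, for $k/2\le l\le k$,
\[
\pr(\delta(y+S_k)\le r,\tau_y>k)\lesssim\int q^*(z-y)\phi_{k-l}(z)dz,\qquad q^*:=\max_{k/2\le i\le k}q_i.
\]
By \eqref{eq:q} and the Taylor formula, $\|q_{i+1}-q_i\|_{L^1}\lesssim1/k$ for $k/2\le i<k$. Hence $\int q^*\lesssim1$. Averaging over $l$ and using \eqref{eq:occ}, we get \eqref{eq:layer}.

Let $i\le k/2$. If $k-i<\tau_y\le k$ then $\delta(y+S_{k-i})$ does not exceed the maximal displacement during the last $i$ steps. This displacement is independent of the past and has second moment $O(\sigma_i^2)$. So \eqref{eq:layer} gives $\pr(k-i<\tau_y\le k)\lesssim\sigma_i^2/\sigma_k^2$. Summing over dyadic values of $\sigma_i$, we obtain $\E[\sigma_{k-\tau_y}^{-3/2};\tau_y\le k]\lesssim\sigma_k^{-3/2}$. The H\"older inequality yields \eqref{eq:late}.
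\end{proof}

We split $K$ into the layers
\[
D_r:=\{y\in K:r/2<\delta_\eps(y)\le r\},\qquad r\in\{\eps,2\eps,4\eps,\ldots,1\},
\]
and write $\ind_r$ for the indicator of $D_r$. Sums over $r$ and $r'$ run over this dyadic set.

\begin{lemma}\label{lem:schur}
There is $b\in(1,3/2)$ such that for $kh\le1$
\[
\|\ind_rP_K^k(\ind_{r'}g)\|_m\lesssim\Big(1\wedge\frac r{\sigma_k}\Big)^b\Big(1\wedge\frac{r'}{\sigma_k}\Big)^b\|\ind_{r'}g\|_m.
\]
\end{lemma}
\begin{proof}
Put $\lambda=1\wedge(r/\sigma_k)$ and $\lambda'=1\wedge(r'/\sigma_k)$. Apply \eqref{eq:holder} to the first half of the path and \eqref{eq:layer} to the second half. This gives $P_K^k\ind_{r'}\lesssim\lambda^a\lambda'^2$ on $D_r$ and $(P_K^*)^k\ind_r\lesssim\lambda'^a\lambda^2$ on $D_{r'}$. Recall that $(\wt{y+z}/\wt y)^{\pm1}\le1+|z|$. For fixed $\theta\in(0,1)$, the Cauchy-Schwarz and H\"older inequalities give on $D_r$
\[
\wt\cdot^{-2m-2d}|P_K^k(\ind_{r'}g)|^2\lesssim(\lambda^a\lambda'^2)^\theta P_K^k\big(\wt\cdot^{-2m-2d}\ind_{r'}g^2\big).
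\]
Integrating over $D_r$ and passing to the adjoint, we get the claim with $b=\theta(1+a/2)$. It remains to take $\theta$ close to one.
\end{proof}

\subsection{Comparison on one time scale.}
Let $\chi_r$ be a smooth function with values in $[0,1]$, equal to $0$ on $\{\delta\le r\}$ and to $1$ on $\{\delta\ge2r\}$, with $|\nabla^j\chi_r|\lesssim r^{-j}$. Put $\chi:=\chi_\eps$. Consider
\begin{equation}\label{eq:data}
F=F_0*\psi_\eps,\quad f=f_0*\psi_\eps,\quad\text{where }|F_0|\le\wt\cdot^m,\ |f_0|\le\wt\cdot^{m^*},
\end{equation}
and define
\[
w_s:=T_sF,\qquad J_s:=G_sF-\chi w_s,\qquad\cR_k:=\ind_K\big(PJ_{kh}-J_{(k+1)h}\big).
\]
The second bound in the next lemma is the cancellation described in the introduction.

\begin{lemma}\label{lem:residual}
For $(k+1)h\le1$ and $0\le t\le1$,
\begin{equation}\label{eq:res}
\|\ind_r\cR_k\|_m\lesssim\frac{\eps h}{r^{3/2}\sigma_k},\qquad|(T_tf,\cR_k)|\lesssim\frac{\eps h}{\sigma_k\sigma(t)}.
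\end{equation}
\end{lemma}
\begin{proof}
\emph{Step 1: derivatives of $J$.} For $0\le s\le1$ put
\[
N_s(r):=\frac{r^{3/2}}{r\vee\sigma(s)},\qquad W_s:=T_{2s}|F|+\wt\cdot^m\Big(1\wedge\frac{\delta_\eps}{\sigma(s)}\Big).
\]
By \eqref{eq:vol} and \eqref{eq:layerBM}, the restriction of $W_s$ to the $r/4$-neighbourhood of $D_r$ has $\|\cdot\|_m$-norm $O(N_s(r))$. We claim that on $\R^d$
\begin{equation}\label{eq:J}
|\nabla^jJ_s|\lesssim\delta_\eps^{-j}W_s\quad(1\le j\le4),\qquad|\partial_s^2J_s|\lesssim\delta_\eps^{-4}W_s.
\end{equation}
Note first that $|\nabla^jG_sF|\lesssim\wt\cdot^m\sigma(s)^{-j}$. At points with $\delta_\eps<\sigma(s)$ we have $\delta<\sqrt s$, and \eqref{eq:J} follows from \eqref{eq:BHP} and the heat equation. At the other points write $J_s=(1-\chi)G_sF+\chi(G_sF-w_s)$. The function $G_sF-w_s$, extended by zero to $s\le0$, solves the heat equation in $K$ and is $O(\wt\cdot^m)$. So its spatial derivatives of order $j$ are $O(\wt\cdot^m(\delta\wedge1)^{-j})$, which gives \eqref{eq:J}.

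\emph{Step 2: Taylor expansion.} Let $s=kh$, $J=J_s$, $w=w_s$ and
\[
\cT_z(y):=J(y+z)-J(y)-(z\cdot\nabla)J(y)-\tfrac12(z\cdot\nabla)^2J(y).
\]
On $K$ we have $\cR_k=\E\cT_\xi+\cR'$, where
\[
\cR'=\E\xi\cdot\nabla J+\tfrac12\operatorname{tr}\big((\E\xi\xi^T-hI)\nabla^2J\big)+h\big(\tfrac12\Delta-\partial_s\big)J-\int_0^h(h-s')\partial_s^2J_{s+s'}ds'.
\]
The third term vanishes where $\delta>2\eps$. By \eqref{eq:steps} and \eqref{eq:J},
\begin{equation}\label{eq:R'}
\|\ind_r\cR'\|_m\lesssim\eps hr^{-3}N_s(r)(r+\eps/r).
\end{equation}
If $|z|\le r/4$ then \eqref{eq:J} and the Minkowski inequality give
\begin{equation}\label{eq:T1}
\|\ind_r\cT_z\|_m\lesssim\frac{|z|^3}{r^3}N_s(r),\qquad\big\|\ind_r\big(\cT_z-\tfrac16(z\cdot\nabla)^3J\big)\big\|_m\lesssim\frac{|z|^4}{r^4}N_s(r).
\end{equation}
If $r/4<|z|\le1$ then we estimate the terms of $\ind_r\cT_z$ separately. The two terms with derivatives have norm $O((|z|/r)^2N_s(r))$ by \eqref{eq:J}. The increment of $G_sF$ contributes $O(\sqrt r(1\wedge(|z|/\sigma(s))))$, which is $O((|z|/r)N_s(r))$. The terms $\chi w$ and $(\chi w)(\cdot+z)$ contribute $O((|z|/r)^{3/2}N_s(r))$ by Lemma~\ref{lem:BM}. Thus
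\begin{equation}\label{eq:T2}
\|\ind_r\cT_z\|_m\lesssim\frac{|z|^2}{r^2}N_s(r),\qquad r/4<|z|\le1.
\end{equation}
Since $\E|\xi|^3\le\eps h$, the bounds \eqref{eq:R'}--\eqref{eq:T2} imply the first inequality in \eqref{eq:res}.

\emph{Step 3: reduction to the cubic term.} Put $v=T_tf$ and $r_1=\sigma(s)\wedge\sigma(t)$. We have $\|\ind_rv\|_{m^*}\lesssim N_t(r)$ and
\begin{equation}\label{eq:NN}
r^{-3}N_s(r)N_t(r)\le\frac{1\wedge(r_1/r)}{\sigma(s)\sigma(t)}.
\end{equation}
By \eqref{eq:R'}, $(v,\cR')$ satisfies the required bound. It remains to show that
\begin{equation}\label{eq:cubic}
|(v,\cT_z)|\lesssim\frac{|z|^3}{\sigma(s)\sigma(t)},\qquad0<|z|\le1.
\end{equation}
Let $r_0=4(|z|\vee\eps)$ and $\eta=\chi_{r_0}(1-\chi_{r_1/2})$. By \eqref{eq:J}, \eqref{eq:T1} and \eqref{eq:T2},
\[
\big\|\ind_r\big(\cT_z-\tfrac16\eta(z\cdot\nabla)^3J\big)\big\|_m\lesssim\theta_r\frac{|z|^3}{r^3}N_s(r),\qquad
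\theta_r:=\begin{cases}r/|z|,&r<4|z|,\\ |z|/r,&4r_0\le r\le r_1/2,\\ 1,&\text{otherwise}.\end{cases}
\]
In the last case either $r_0/4\le r<4r_0$ or $r>r_1/2$. Hence $\sum_r\theta_r(1\wedge(r_1/r))\lesssim1$. By \eqref{eq:NN}, it therefore suffices to prove that
\begin{equation}\label{eq:cubic2}
\Big|\int\eta v\,\partial^3J\Big|\lesssim\frac1{\sigma(s)\sigma(t)},
\end{equation}
where $\partial$ is the derivative in the direction $z/|z|$.

\emph{Step 4: cancellation.} On the support of $\eta$ we have $4\eps\le\delta\le r_1=\sqrt{s\wedge t}$ and $J=G_sF-w$. The contribution of $G_sF$ to \eqref{eq:cubic2} is $O(N_t(r_1)\sqrt{r_1}\sigma(s)^{-3})$, which is small enough. For $w$ we use the identity
\[
2v\,\partial^3w=\partial\big(v\,\partial^2w+w\,\partial^2v-\partial v\,\partial w\big)+v\Big(\partial^3w-w\frac{\partial^3u}u\Big)-w\Big(\partial^3v-v\frac{\partial^3u}u\Big).
\]
Multiply by $\eta$, integrate the first term by parts and apply \eqref{eq:BHP} to $v$ and $w$:
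\[
\Big|\int\eta v\,\partial^3w\Big|\lesssim\int\Big(\delta|\nabla\eta|+\eta\Big(\frac\delta{r_1}\Big)^\alpha\Big)\frac{T_{2t}|f|\;T_{2s}|F|}{\delta^3}.
\]
By \eqref{eq:layerBM} and \eqref{eq:NN}, the integral of the last fraction over any layer $D_r$ with $r>\eps$ is $O(1/(\sigma(s)\sigma(t)))$. The function $\delta|\nabla\eta|$ is bounded and is supported on a bounded number of layers. The factor $\eta(\delta/r_1)^\alpha$ is summable over the layers. This proves \eqref{eq:cubic2}.
\end{proof}

\begin{lemma}\label{lem:bilinear}
If $1/8\le kh\le1$ then $|(f,P_K^kF-T_{kh}F)|\lesssim\eps$.
\end{lemma}
\begin{proof}
Let first $0\le kh\le1$ and put $d_k=P^kF-G_{kh}F$. For $y\in K$ we stop the sequences $P^{k-j}F(y+S_j)$ and $J_{(k-j)h}(y+S_j)$ at $j=\tau_y\wedge k$. The first is a martingale, and the second has the drift $\cR_{k-1-j}(y+S_j)$. Moreover, $J_s=G_sF$ outside $K$ and $J_0=(1-\chi)F$. Subtracting the expectations, we obtain on $K$
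\begin{equation}\label{eq:repr}
P_K^kF-w_{kh}=\tilde d_k-(1-\chi)w_{kh}+P_K^k\big((1-\chi)F\big)-\sum_{j<k}P_K^j\cR_{k-1-j},
\end{equation}
where $\tilde d_k(y):=d_k(y)-\E[d_{k-\tau_y}(y+S_{\tau_y});\tau_y\le k]$. By \eqref{eq:free} and \eqref{eq:late},
\begin{equation}\label{eq:dtilde}
|\tilde d_k|\lesssim\wt\cdot^m\eps/\sigma_k.
\end{equation}

We first derive the preliminary bound
\begin{equation}\label{eq:half}
\|\ind_r(P_K^kF-T_{kh}F)\|_m\lesssim\sqrt\eps\,r/\sigma_k.
\end{equation}
The first three terms in \eqref{eq:repr} satisfy it by \eqref{eq:dtilde}, \eqref{eq:layerBM} and Lemma~\ref{lem:schur} respectively, combined with \eqref{eq:vol}. Since $b<3/2$,
\[
\sum_{r'}\Big(1\wedge\frac{r'}{\sigma_j}\Big)^b\frac\eps{r'^{3/2}}\lesssim\eps^{b-1/2}\sigma_j^{-b}.
\]
By Lemmas~\ref{lem:schur} and \ref{lem:residual}, the norm of the last term in \eqref{eq:repr} on $D_r$ is therefore at most a constant times
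\[
\eps^{b-1/2}\sum_{j<k}\Big(1\wedge\frac r{\sigma_j}\Big)^b\frac h{\sigma_j^b\,\sigma_{k-1-j}}.
\]
As $1<b<2$, the sum over $j\le k/2$ is $O(r^{2-b}/\sigma_k)$. The sum over $j>k/2$ is $O((1\wedge(r/\sigma_k))^b\sigma_k^{1-b})$, which is again $O(r^{2-b}/\sigma_k)$. Since $\eps^{b-1/2}r^{2-b}\le\sqrt\eps\,r$, we get \eqref{eq:half}.

Now let $kh\ge1/8$ and integrate \eqref{eq:repr} over $K$ against $f$. The first three terms give $O(\eps)$ by \eqref{eq:dtilde}, \eqref{eq:vol} and the bound $|(P_K^*)^kf|\lesssim\wt\cdot^{m^*}$. For the sum, put $i=k-1-j$ and write
\[
(f,P_K^j\cR_i)=(T_{jh}f,\cR_i)+\big((P_K^*)^jf-T_{jh}f,\cR_i\big).
\]
We apply \eqref{eq:half} to the reversed walk, with $f$ and $m^*$ in place of $F$ and $m$. Together with Lemma~\ref{lem:residual} this gives
\[
|(f,P_K^j\cR_i)|\lesssim\frac{\eps h}{\sigma_i\sigma_j}\Big(1+\sum_r\sqrt{\eps/r}\Big)\lesssim\frac{\eps h}{\sigma_i\sigma_j}.
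\]
It remains to note that $\sum_{j<k}h/(\sigma_j\sigma_{k-1-j})\lesssim1$.
\end{proof}

Next we remove the smoothing.

\begin{lemma}\label{lem:point}
Let $o\in K$ and $m\ge0$. Let $\Phi=\Phi_1\ind_A$, where $A$ is convex, $\Phi_1=0$ outside $K$, and $\Phi_1$ is locally Lipschitz in $K$ with $|\Phi_1|+(\delta\wedge1)|\nabla\Phi_1|\le\wt\cdot^m$. If $kh\ge1/8$, $lh\ge1/8$ and $(k+l)h\le1$ then
\[
|P_K^{k+l}\Phi(o)-P_K^kT_{lh}\Phi(o)|\lesssim\eps.
\]
\end{lemma}
\begin{proof}
Let $\Omega$ be a convex set or a finite intersection of translates of $K$. In the latter case $\Omega+\Gamma\subset\Omega$. In both cases the $r$-neighbourhood of $\partial\Omega$ meets every unit ball in a set of volume $O(r)$. Since $\pr(|U|\le1)>0$, the pointwise bound in Lemma~\ref{lem:smooth} gives, for $1/8\le ih\le1$,
\begin{equation}\label{eq:slab}
\E[\wt{o+S_i}^m;\dist(o+S_i,\partial\Omega)\le r]\lesssim r+\eps.
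\end{equation}
For $y\in K$ and $z\in\R^d$ we have
\[
|\Phi_1(y+z)-\Phi_1(y)|\lesssim\wt y^m(1+|z|)^m(\eps+|z|)/\delta_\eps(y).
\]
By \eqref{eq:layer} and the H\"older inequality, $P_K^i(\wt\cdot^m/\delta_\eps)(o)\lesssim\sum_rr^{-1}r^{3/2}\lesssim1$. Together with \eqref{eq:slab} for $\Omega=A$, this yields
\begin{equation}\label{eq:shift}
\big|\E[\Phi(o+S_i+z)-\Phi(o+S_i);\tau_o>i]\big|\lesssim(\eps+|z|)(1+|z|)^m.
\end{equation}
By interior gradient estimates, $T_{lh}\Phi$ satisfies the assumptions on $\Phi_1$ up to a constant factor. So \eqref{eq:shift} holds for $T_{lh}\Phi$ as well.

Put $Y=o+S_k$ and $\nu=\pr(Y\in\cdot\,,\tau_o>k)$. Since $\nu*\psi_\eps\le q_k(\cdot-o)$, the functions $f=\nu*\psi_\eps*\psi_\eps$ and $F=\Phi*\psi_\eps$ are, up to a constant factor, of the form \eqref{eq:data}. Let $U'$ and $U''$ have the densities $\psi_\eps*\psi_\eps$ and $\psi_\eps$, and be independent of each other and of the walk. Then
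\[
(f,P_K^lF)=\E[\Phi(o+S_{k+l}+U'+U'');\tau_o>k,\,Y+U'\in\Omega],
\]
where $\Omega:=\bigcap_{0\le i\le l}(K-(S_{k+i}-S_k))$. The variable $Y$ is independent of $U'$, $U''$ and the steps after time $k$. By \eqref{eq:slab}, replacing the event $\{Y+U'\in\Omega\}$ by $\{Y\in\Omega\}$ costs $O(\eps)$. But $\{\tau_o>k,Y\in\Omega\}=\{\tau_o>k+l\}$. So \eqref{eq:shift} gives
\[
(f,P_K^lF)=P_K^{k+l}\Phi(o)+O(\eps).
\]
On the other hand, $\|\nabla T_{lh}f\|_{m^*}\lesssim1$ by \eqref{eq:layerBM}. Using this and then \eqref{eq:shift} for $T_{lh}\Phi$, we get
\[
(f,T_{lh}F)=\big((T_{lh}f)*\psi_\eps,\Phi\big)=(f,T_{lh}\Phi)+O(\eps)=P_K^kT_{lh}\Phi(o)+O(\eps).
\]
Lemma~\ref{lem:bilinear} completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}.}
We return to the original walk, and $P_K$ now refers to the step $X$. Put $\zeta(R):=R^{2-p}\E[|X|^{p+1};|X|>R]$. The definition of $\beta$ gives
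\begin{equation}\label{eq:beta}
\beta\ge1,\qquad\E|X|^3\le d\beta,\qquad\sup_{R\ge\beta}\zeta(R)+\sum_{i:\,2^i\ge\beta^2}\zeta(2^{i/2})\lesssim\beta.
\end{equation}
For $p>2$ the second bound is the Jensen inequality for the measure $d^{-1}|X|^2d\pr$. The third follows by summing under the expectation.

Fix $x\in\overline K$ and write $\tau=\tau_x$, $H=H_x$. A \emph{weight} is a positive non-decreasing function $\omega$ on $(0,\infty)$ with $\omega(\lambda r)\le\lambda^{p+2}\omega(r)$ for $\lambda\ge1$. For functions of such moderate growth, Burkholder's inequality \cite[Theorem 21.1]{Burkholder} bounds the maximum of a martingale by its conditional square function and its largest increment. In our setting it gives
\begin{equation}\label{eq:burk}
\E\,\omega(R+|S_k|)\lesssim\omega(R)+R^2\E[\omega(|X|);|X|>R],\qquad k\le R^2.
\end{equation}
Call $\Phi$ \emph{$(\omega,R)$-regular} if $\Phi=\Phi_1\ind_{A\cap K}$, where $A$ is convex and $\Phi_1$ is locally Lipschitz with
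\[
|\Phi_1(z)|+(\delta(z)\wedge R)|\nabla\Phi_1(z)|\lesssim\omega(R+|z-x|),\qquad z\in K.
\]

\begin{lemma}\label{lem:step}
Let $R\ge8d\beta/\eps_0$, $k,l\ge R^2/8$ and $k+l\le R^2$. If $\Phi$ is $(\omega,R)$-regular then, for $y\in K$,
\[
|P_K^{k+l}\Phi(y)-P_K^kT_l\Phi(y)|\lesssim\frac\beta R\,\omega(R+|y-x|)+R^2\E[\omega(|X|);|X|>R].
\]
\end{lemma}
\begin{proof}
Both terms on the left are expectations of functions of $X_1,\ldots,X_{k+l}$. Given $\max_i|X_i|\le R$, the vectors $X_i/R$ are i.i.d. They satisfy \eqref{eq:steps} with $h=R^{-2}$ and with a power of two $\eps\in[4d\beta/R,8d\beta/R]$. Lemma~\ref{lem:point} with $o=y/R$ and $m=p+2$ bounds the contribution of this event.

On the complementary event both integrands are $O(\omega(R+|y-x|+|S_j|))$, where $j=k$ or $j=k+l$. By independence and \eqref{eq:burk}, their expectations over $\{|X_i|>R\}$ are at most a constant times
\[
\pr(|X|>R)\,\omega(R+|y-x|)+\big(1+R^2\pr(|X|>R)\big)\E[\omega(|X|);|X|>R].
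\]
We sum over $i\le R^2$ and use $R^2\pr(|X|>R)\le d\beta/R$.
\end{proof}

Let $\mathcal D$ be the set of powers of two which are at least $(8d\beta/\eps_0)^2$, and let $k_0=\min\mathcal D$. Note that $\sum_{k\in\mathcal D}\beta/\sqrt k\lesssim1$. Define
\begin{align*}
M_\omega(n)&:=\E[\omega(\sqrt n+|S_n|);\tau>n],\\
\Delta_\omega(k)&:=\frac\beta{\sqrt k}M_\omega(k/2)+k\,\pr(\tau>k/2)\,\E[\omega(|X|);|X|>\sqrt k].
\end{align*}
Let $k\in\mathcal D$, $2k\le n<4k$, and let $\Phi$ be $(\omega,\sqrt n)$-regular. The Markov property at time $k/2$ and Lemma~\ref{lem:step} with $R=\sqrt n$ give
\begin{equation}\label{eq:step}
\big|\E[\Phi(x+S_n);\tau>n]-\E[T_{n-k}\Phi(x+S_k);\tau>k]\big|\lesssim\Delta_\omega(k).
\end{equation}
Now let $k'\in\mathcal D$ and $n\ge2k'$. Assume that $\Phi$ is a sum of a bounded number of $(\omega,\sqrt n)$-regular functions, and that
\begin{equation}\label{eq:major}
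|T_{n-t}\Phi(z)|\lesssim\omega(\sqrt t+|z-x|),\qquad k'\le t\le n,\ z\in K.
\end{equation}
By interior gradient estimates, $T_{n-k}\Phi$ is $(\omega,\sqrt k)$-regular for $k'\le k\le n/2$. So we can iterate \eqref{eq:step} from $n$ down to $k'$ and obtain
\begin{equation}\label{eq:tele}
\big|\E[\Phi(x+S_n);\tau>n]\big|\lesssim M_\omega(k')+\sum_{k\in\mathcal D,\ k'\le k\le n/2}\Delta_\omega(k).
\end{equation}

We shall use the following properties of $H$. It is non-decreasing, $H(\lambda r)\le\lambda^pH(r)$ for $\lambda\ge1$, and $H(r)\gtrsim r^p$. Furthermore, for $z\in K$ with $|z-x|\le r\le R$,
\begin{equation}\label{eq:H}
u(z)\lesssim H(r),\qquad\frac{u(z)}{u(z+Re)}\lesssim\frac{H(r)}{H(R)}.
\end{equation}
Indeed, if $K$ is convex then $u$ does not decrease along $\overline K$. Hence $u(re)\le H(r)$ and $H(\lambda r)\le u(\lambda x+\lambda re)=\lambda^pH(r)$. Also $u(z)\le H(r/c_0)$ and $H(R)\le u(z+(R+r/c_0)e)\lesssim u(z+Re)$. In the non-convex case \eqref{eq:H} follows from $u(z)\lesssim|z|^p$ and $u(z)/u(z+Re)\lesssim1\wedge(|z|/R)^p$.

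\begin{lemma}\label{lem:moments}
For all $n\ge1$ one has $M_H(n)\lesssim H(\beta)$. Let $g$ be positive and non-decreasing, with $g(r)\le r$ and $g(\lambda r)\le\lambda^2g(r)$ for $\lambda\ge1$. Then, for $n\ge1$ and $k\in\mathcal D$,
\[
M_{Hg}(n)\lesssim H(\beta)\big(\beta+g(\sqrt n)\big),\qquad
\Delta_{Hg}(k)\lesssim H(\beta)\Big(\beta\,\frac{\beta+g(\sqrt k)}{\sqrt k}+\zeta(\sqrt k)\Big).
\]
\end{lemma}
\begin{proof}
For $n<2k_0$ the bounds for $M_H$ and $M_{Hg}$ follow from \eqref{eq:burk} with $R=\sqrt{2k_0}$ and from \eqref{eq:beta}. Let $n\ge2k_0$, and allow also $g\equiv1$. Take
\[
\Phi(z)=(Hg)(\sqrt n+|z-x|)\ind_K(z),\qquad\omega(r)=H(r)\big(g(\sqrt n)+g(r)\big).
\]
Then $\Phi$ is $(\omega,\sqrt n)$-regular. To check \eqref{eq:major}, put $r=\sqrt t+|z-x|$. If $r\le\sqrt{n/2}$ then \eqref{eq:K1} and \eqref{eq:H} give $T_{n-t}\Phi(z)\lesssim H(r)g(\sqrt n)$. Otherwise $T_{n-t}\Phi(z)\lesssim\Phi(z)\lesssim H(r)g(r)$. So \eqref{eq:tele} yields
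\begin{equation}\label{eq:gron}
M_{Hg}(n)\lesssim g(\sqrt n)\Big(M_H(k_0)+\sum\Delta_H(k)\Big)+M_{Hg}(k_0)+\sum\Delta_{Hg}(k),
\end{equation}
where the sums run over $k\in\mathcal D$ with $k\le n/2$.

Clearly $H(\sqrt k)\pr(\tau>k/2)\lesssim M_H(k/2)$, and $H(|X|)\le H(\sqrt k)(|X|/\sqrt k)^p$ for $|X|>\sqrt k$. By \eqref{eq:beta} we get
\[
\Delta_H(k)\lesssim\frac\beta{\sqrt k}M_H(k/2),
\]
and, if $g(r)\le r$,
\[
\Delta_{Hg}(k)\lesssim\frac\beta{\sqrt k}M_{Hg}(k/2)+M_H(k/2)\zeta(\sqrt k).
\]
Take $g\equiv1$ in \eqref{eq:gron}. The discrete Gronwall inequality gives $M_H(n)\lesssim H(\beta)$, first for powers of two and then for all $n$. For $g$ as in the statement, \eqref{eq:gron} now becomes
\[
M_{Hg}(n)\lesssim H(\beta)\big(\beta+g(\sqrt n)\big)+\sum\frac\beta{\sqrt k}M_{Hg}(k/2).
\]
The first term on the right does not decrease in $n$. A second application of the Gronwall inequality gives the bound for $M_{Hg}$, and hence the bound for $\Delta_{Hg}$.
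\end{proof}

We can now construct the functions $V_j$. Put $\rho=|x|+\beta$, and let $k_1$ be the smallest element of $\mathcal D$ with $k_1\ge|x|^2$. Then $\sqrt{k_1}$ is of order $\rho$. Assume that $\theta_j:=p_j-p\le1$. Let $k\in\mathcal D$, $k\ge k_1$ and $2k\le n<4k$. Since $|u_j(z)|+\delta(z)|\nabla u_j(z)|\lesssim|z|^{p_j}$, the function $u_j$ is $(\omega,\sqrt n)$-regular with $\omega(r)=k^{(\theta_j-1)/2}rH(r)$. We use $T_tu_j=u_j$, \eqref{eq:step} and Lemma~\ref{lem:moments} with $g(r)=r$ to get
\[
|V_{j,n}(x)-V_{j,k}(x)|\lesssim H(\beta)\beta k^{(\theta_j-1)/2},\qquad|V_{j,k_1}(x)|\lesssim H(\beta)\rho^{\theta_j}.
\]
Consequently, if $\theta_j<1$ then $V_j(x)$ exists and
\begin{equation}\label{eq:Vj}
|V_j(x)|\lesssim H(\beta)\rho^{\theta_j},\qquad|V_j(x)-V_{j,n}(x)|\lesssim H(\beta)\beta n^{(\theta_j-1)/2},\quad n\ge2k_1.
\end{equation}
If $\theta_j=1$ then
\begin{equation}\label{eq:Vres}
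|V_{j,n}(x)|\lesssim H(\beta)(\rho+\beta\log n),\qquad n\ge2k_1.
\end{equation}
For $j=1$ the restriction $k\ge k_1$ is not needed, by \eqref{eq:H} and the bound $\delta|\nabla u|\lesssim u$. Thus
\begin{equation}\label{eq:V1}
|V(x)-V_{1,n}(x)|\lesssim H(\beta)\beta/\sqrt n,\qquad n\ge2k_0.
\end{equation}
Let $x=ty$ with $y\in K$, $n=\lceil4|x|^2\rceil$ and $t\to\infty$. By the Donsker theorem and uniform integrability, $t^{-p_j}V_{j,n}(x)\to T_{4|y|^2}u_j(y)=u_j(y)$ if $\theta_j<1$. By \eqref{eq:Vj}, $t^{-p_j}V_j(ty)$ has the same limit.

It remains to prove \eqref{eq:main}. If $n<2k_1$ then $\sqrt n\lesssim\rho$. In this case \eqref{eq:main} follows from the first bound in \eqref{eq:Vj} and from $\pr(\tau>n)\le M_H(n)/H(\sqrt n)\lesssim H(\beta)n^{-p/2}$. For $n\ge2k_1$ take
\[
\Phi=\ind_{K\cap\sqrt nA}-\sum_{p_j\le p+1}\frac{\mu_j(A)}{n^{p_j/2}}u_j,\qquad
g(r)=r\Big(1\wedge\frac r{\sqrt n}\Big)^{\gamma-1},\qquad\omega=\frac{Hg}{n^{(p+1)/2}}.
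\]
Every term of $\Phi$ is $(\omega,\sqrt n)$-regular. Let $k_1\le t\le n$ and $r=\sqrt t+|z-x|$, so that $|z|\le r$. If $r\le\sqrt{n/2}$ then \eqref{eq:BM} and scaling give $|T_{n-t}\Phi(z)|\lesssim(r/\sqrt n)^{p+\gamma}$. Otherwise $|T_{n-t}\Phi(z)|\lesssim(r/\sqrt n)^{p+1}$. Thus \eqref{eq:major} holds with $k'=k_1$. Since $\gamma>1$, the sum of $g(\sqrt k)/\sqrt k$ over $k\in\mathcal D$, $k\le n$, is bounded. Now \eqref{eq:tele}, Lemma~\ref{lem:moments} and \eqref{eq:beta} imply that
\begin{equation}\label{eq:final}
\Bigg|\pr\Big(\frac{x+S_n}{\sqrt n}\in A,\tau>n\Big)-\sum_{p_j\le p+1}\frac{V_{j,n}(x)\mu_j(A)}{n^{p_j/2}}\Bigg|\lesssim\frac{H(\beta)\rho}{n^{(p+1)/2}}.
\end{equation}
Inserting \eqref{eq:Vj} and \eqref{eq:Vres}, we obtain \eqref{eq:main}. \qed

\subsection{Proof of Theorem~\ref{thm:BE} and Corollary~\ref{cor:lattice}.}
We need a spectral gap for convex cones. The use of log-concavity for gap estimates is classical, see \cite{BL,SWYY}. We give a proof because we need the strict inequality.

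\begin{lemma}\label{lem:gap}
If $d\ge2$ and $K$ is convex then $p_2\ge p+1$. If $K$ contains no line then $p_2>p+1$.
\end{lemma}
\begin{proof}
By the Pr\'ekopa theorem $T_t1$ is log-concave, and by \eqref{eq:ulim} so is $u$. Hence $\Psi(y):=|y|^2/2-2\log u(y)$ has the Hessian $I+\Theta$ with $\Theta=-2\nabla^2\log u\ge0$. Let $\pi$ be the probability measure on $K$ with density proportional to $e^{-\Psi}$, and put $\phi=u_2/u$. Then $\int\phi\,d\pi=0$.

The function $u_j$ is a Dirichlet eigenfunction of $-\Delta+y\cdot\nabla$ with eigenvalue $p_j$. The ground state transform therefore gives $\int|\nabla\phi|^2d\pi=(p_2-p)\int\phi^2d\pi$. By the Brascamp-Lieb inequality \cite{BL} (see \cite{BobkovLedoux} for the version on a convex set),
\[
\int\phi^2d\pi\le\int\nabla\phi\cdot(I+\Theta)^{-1}\nabla\phi\,d\pi\le\int|\nabla\phi|^2d\pi.
\]
Thus $p_2-p\ge1$.

Assume that $p_2-p=1$. Then $\Theta\nabla\phi=0$ on $K$. By homogeneity, $\Theta(y)y=2\nabla\log u(y)$ and $\nabla^2\phi(y)y=0$. The first identity gives $\nabla\log u\cdot\nabla\phi=0$. Differentiating this relation, we get $\nabla^2\phi\,\nabla\log u=0$, and so $\nabla^2\phi\,\nabla\Psi=0$. Hence $\nabla\phi$ is constant along the solutions of $\dot y=-\nabla\Psi(y)$. All these solutions converge to the unique minimum point of $\Psi$. Therefore $\nabla\phi$ equals a constant vector $z\ne0$, and $z\cdot\nabla u=0$. Since $u$ is positive in $K$ and zero on $\partial K$, a line in the direction $z$ which meets $K$ is contained in $K$.
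\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:BE}]
By Lemma~\ref{lem:gap}, only $j=1$ appears in \eqref{eq:main}, and $L_n=1$. Dividing by $\varkappa V(x)n^{-p/2}$, we get \eqref{eq:BE2} with the factor $u(x+\beta e)/V(x)$. If this bound is at most $1/2$ then \eqref{eq:BE1}, with the same factor, follows by taking the ratio. Otherwise \eqref{eq:BE1} is trivial.

Let $\delta(x)\ge C\beta$ with a large $C$, and put $k=\lfloor\delta(x)^2/(8d)\rfloor$. By the Kolmogorov inequality, $\max_{i\le k}|S_i|\le\delta(x)/2$ with probability at least $1/2$. The Harnack inequality gives $V_{1,k}(x)\gtrsim u(x)\gtrsim u(x+\beta e)$. By \eqref{eq:V1}, $V(x)\gtrsim u(x+\beta e)$ if $C$ is large enough. So the additional factor is bounded for such $x$.

Finally, a convex cone with lines is an orthogonal product $\R^l\times K'$, where $K'$ contains no line. Projection onto the second factor does not increase $|x|$ and $\beta$, and it preserves $\tau_x$ and $\delta(x)$. By \eqref{eq:ulim} it also preserves $p$, $\varkappa u$ and $\varkappa V$. Thus \eqref{eq:BE2} for $K$ follows from \eqref{eq:BE2} for $K'$.
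\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:lattice}]
Here constants may depend on $x$, $y$ and the law of $X$. Let $Q\ni0$ be a fundamental parallelepiped of $\mathbb L$. We first show that \eqref{eq:main} holds uniformly over all sets $A$ such that $\sqrt nA$ is a union of cells $z+Q$, $z\in x+nz_0+\mathbb L$.

Convexity of $A$ has been used only to get \eqref{eq:shift} at the final time. So we have to verify \eqref{eq:shift} for $\Phi=\ind_A$ and for the truncated walk scaled by $R=\sqrt n$. (The rest of the proof of Lemma~\ref{lem:point} does not require $\Phi$ to vanish outside $K$.) As $\Phi$ is constant on cells, the shift $z$ can be replaced by some $z'\in\mathbb L/R$ with $|z'|\lesssim\eps+|z|$. The lattice is generated by finitely many differences of atoms. For large $R$ the truncated step has a Bernoulli component of fixed mass along each of them. Hence the total variation distance between $S_j$ and $S_j+z'$ is $O(R|z'|/\sqrt{j+1})$. For $\phi=\Phi(\cdot+z')-\Phi$ this means that $|P^j\phi|\lesssim(\eps+|z|)/\sigma_j$. Now \eqref{eq:shift} follows from \eqref{eq:late} and the identity
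\[
P_K^i\phi(o)=P^i\phi(o)-\E[P^{i-\tau_o}\phi(o+S_{\tau_o});\tau_o\le i].
\]

We return to the original scale. Let $f_n$ be equal to $\pr(x+S_n=z,\tau_x>n)/\det\mathbb L$ on the cell $z+Q$, and put
\[
g_n(z)=Z_1^{-1}V(x)n^{-p-d/2}u(z)e^{-|z|^2/2n}.
\]
The extension of \eqref{eq:main} to unions of cells, together with $\|\nabla g_n\|_{L^1}=O(n^{-(p+1)/2})$, gives $\|f_n-g_n\|_{L^1}=O(n^{-(p+1)/2})$. Both $f_n$ and $g_n$ are uniformly $O(n^{-(p+d)/2})$. For $f_n$ this follows from the Markov property at time $\lfloor n/2\rfloor$ and the classical local limit theorem.

Define $f_n^*$ and $g_n^*$ in the same way for the walk $y-S_n$. Let $k=\lfloor n/2\rfloor$ and $l=n-k$. By time reversal,
\[
\frac{\pr(x+S_n=y,\tau_x>n)}{\det\mathbb L}=\int f_kf_l^*=\int g_kg_l^*+O(n^{-p-(d+1)/2}).
\]
By homogeneity of $u$, the last integral equals $Z_1^{-1}V(x)V^*(y)n^{-p-d/2}$.
\end{proof}

\subsection{Sharpness of the results.}\label{sec:sharp}

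\begin{remark}[The rate]
Consider a lattice walk and a point $x$ with $V(x)>0$. The conditional probability of $\{|x+S_n|\le\sqrt n\}$ stays bounded away from zero, and it is carried by $O(\sqrt n)$ hyperplanes. One of them has conditional probability at least $c/\sqrt n$, while every $\mu_j$ vanishes on hyperplanes. So $n^{-1/2}$ cannot be improved in \eqref{eq:BE1} or in \eqref{eq:main}.\hfill$\diamond$
\end{remark}

\begin{remark}[The moments]
Let $X$ be rotation invariant with $\pr(|X|>t)\asymp t^{-\nu}$, $\nu>2$. Suppose that for some $x\in K$ and some numbers $V_j$ with $V_1>0$, the left-hand side of \eqref{eq:main} is $O(n^{-(p+1)/2}\log n)$. The half-space $A_n=\{z\cdot e\ge\log n\}$ is negligible for each $\mu_j$. Hence
\[
\pr(x+S_n\in\sqrt nA_n,\tau_x>n)=O(n^{-(p+1)/2}\log n).
\]
Put $t=\sqrt n\log^2n$. A step with $|X-te|\le c_0t/2$ has probability at least $ct^{-\nu}$, provided that $\pr(|X|>t)$ is taken to be an exact power for large $t$. After such a step from a point of $K$ of size $O(\sqrt n)$, the walk survives and ends in $\sqrt nA_n$ with probability at least $1/2$. Making this step first, we see that $\nu\ge p+1$.

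Next, fix a small closed ball $B\subset K$. At time $\lfloor n/2\rfloor$ the walk is alive and lies in $\sqrt nB$ with probability at least $cn^{-p/2}$. Making the large step at any of the next $cn$ times gives the lower bound $cn^{1-p/2}t^{-\nu}$. Thus $\nu\ge3$ as well.\hfill$\diamond$
\end{remark}

\begin{remark}[Non-convex cones]
In a planar wedge of angle $\vartheta\in(\pi,2\pi)$ one has $p_j=j\pi/\vartheta$, so $p_2<p+1<p_3$. Moreover, $\mu_2(K)=0$. Theorem~\ref{thm:main} shows that the relative error for $\pr(\tau_x>n)$ is still $O(n^{-1/2})$ when $V(x)>0$. In contrast, the left-hand side of \eqref{eq:BE1} is of exact order $n^{-p/2}$ whenever $V(x)V_2(x)\ne0$. This is the case far out on every ray in $K$ other than the bisector.\hfill$\diamond$
\end{remark}

\begin{remark}[The logarithm]
Let $K=\R\times(0,\infty)^2$, $x=(0,1,1)$ and $X=(\eta_1\eta_2,\eta_1,\eta_2)$, where $\eta_1,\eta_2$ are independent symmetric signs. Up to constant factors, $u(y)=y_2y_3$ and $u_2(y)=y_1y_2y_3$. So $p=2$ and $p_2=3<p_3$. One step increases the mean of $y_1y_2y_3$ by one, and this product vanishes at the exit time. Therefore
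\[
V_{2,n}(x)=c\sum_{k<n}\pr(\tau_x>k)\asymp\log n.
\]
Apply \eqref{eq:final} to the half-spaces $\{y_1>0\}$ and $\{y_1<0\}$. They have the same $\mu$-measure, but their conditional probabilities differ by a quantity of exact order $n^{-1/2}\log n$. Thus $L_n$ cannot be dropped from \eqref{eq:main}, and \eqref{eq:BE1} can fail for a convex cone which contains a line.\hfill$\diamond$
\end{remark}

\end{document}
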